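# A one-page proof that random walk on the torus converges locally to random interlacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Windisch proved that the local pictures left near finitely many distant points by simple random walk on $(\mathbb Z/N\mathbb Z)^d$, $d\ge3$, at time $uN^d$ converge to independent random interlacements. We give a short, self-contained proof. We apply the zero-mean Green operator of the torus to the equilibrium measures of $\mathbb Z^d$. The resulting function has constant drift outside the target set, so stopping it gives a linear recursion for the avoidance probability. The exponential law, its rate and the independence all follow at once.

## 1. Introduction

### The theorem

Let $d\ge3$, let $\mathbb T=(\mathbb Z/N\mathbb Z)^d$, and let $\nu$ be the uniform law on $\mathbb T$. Under $P$, let $(X_n)$ be discrete-time simple random walk on $\mathbb T$ started from $\nu$. Write $Q$ for its transition operator and $H_B=\inf\{n\ge0:X_n\in B\}$. We use $|\cdot|$ for the $\ell^\infty$ norm on $\mathbb Z^d$ or $\mathbb R^d$ and for the induced distance on $\mathbb T$. Constants $c,C>0$ depend only on $d$ unless stated otherwise.

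The vacant configuration near $x\in\mathbb T$ is
$$\omega_{x,t}(z)=\mathbf 1\{X_n\ne x+z\text{ for all }0\le n\le\lfloor t\rfloor\},\qquad z\in\mathbb Z^d,$$
where $x+z$ is taken modulo $N$.

Let $(S_n)$ be simple random walk on $\mathbb Z^d$, with Green function $g(z,z')=\sum_{n\ge0}P_z[S_n=z']$. The equilibrium measure and the capacity of a finite set $K\subset\mathbb Z^d$ are
$$e_K(z)=\mathbf 1_K(z)\,P_z[S_n\notin K\text{ for all }n\ge1],\qquad \operatorname{cap}(K)=\sum_z e_K(z).$$
The law $\mathbb Q_u$ on $\{0,1\}^{\mathbb Z^d}$ of the vacant set of random interlacements at level $u$, introduced by Sznitman [16], is characterized by
$$\mathbb Q_u[\omega=1\text{ on }K]=e^{-u\operatorname{cap}(K)}\qquad\text{for all finite }K.$$

**Theorem 1** (Windisch [18]). *Fix $d\ge3$, $u>0$ and $M\ge1$. Let $x_1,\dots,x_M\in\mathbb T$ depend on $N$, with $|x_i-x_j|\to\infty$ for all $i\ne j$. Then, under $P$, $(\omega_{x_1,uN^d},\dots,\omega_{x_M,uN^d})$ converges in distribution to $\mathbb Q_u^{\otimes M}$ as $N\to\infty$.*

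### Previous proofs

* **Exponential approximation and variational principles.** Windisch [18] uses the Aldous–Brown theorem [1] to show that $H_B$ is nearly exponential. He then computes its mean with the Dirichlet and Thomson principles, which requires gradient estimates for $g$ and the construction of a correcting flow. Berestycki, Hermon and Teyssier [4] recently simplified and sharpened the Aldous–Brown theorem. On this route, identifying the rate with a capacity remains a separate step.

* **Cutting the trajectory.** The simplest earlier proof I know is that of Drewitz, Ráth and Sapozhnikov [9, Theorem 3.1], written for $M=1$; see also Černý and Teixeira [6]. It passes to the lazy walk and cuts it into stretches of length $N^\delta$, $2<\delta<d$. It decouples the stretches by a mixing estimate, finds the hitting probability of one stretch by time reversal, and finally removes the laziness.

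* **Couplings.** Teixeira and Windisch [17], Belius [3], Černý and Teixeira [7], and Prévost, Rodriguez and Sousi [13] couple the walk with interlacements in growing boxes. These results are much stronger, and their proofs are much longer.

### What is new

The contribution is the proof in Section 2, which establishes Theorem 1 in full. It uses only the Markov property, transience of $\mathbb Z^d$, Fourier inversion on $\mathbb T$ and dominated convergence. It needs no exponential approximation theorem, variational principle, Green function asymptotics, intermediate scale, coupling or time change of the hitting problem. General $M$ takes no more work than $M=1$.

The ingredients have precedents. The zero-mean Green operator is the classical fundamental matrix [2, Chapter 2]. Brummelhuis and Hilhorst [5] and Dey and Kim [8] use torus Green functions, through generating functions, to study the hitting times of one and two points. Martingales built from solutions of Poisson equations are a known tool in metastability [11, 14]. What I have not seen elsewhere is the use of the equilibrium measures of $\mathbb Z^d$ as the source term together with Lemma 2 below, which reduces the whole theorem to dominated convergence.

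Section 3, which is not needed for Theorem 1, shows that the same argument gives an explicit error bound and applies to general step distributions.

## 2. Proof of Theorem 1

### Two lemmas

The first lemma holds for any stationary Markov chain on a finite set.

**Lemma 2.** *Let $B\neq\emptyset$ and $\theta\in[0,1]$. Suppose that a function $h$ satisfies $\nu(h)=0$ and $Qh-h=\theta$ outside $B$. Then for all $n\ge0$,*
$$\bigl|P[H_B>n]-(1-\theta)^n\bigr|\le2\varepsilon,\qquad\text{where }\ \varepsilon=\max_B|1-h|+\nu(|h|).$$

*Proof.* Write $H=H_B$, $F_n=P[H>n]$ and $w_n=E[1-h(X_{n\wedge H})]$. Since $X_n$ has law $\nu$,
$$|w_n-F_n|=\bigl|E[1-h(X_H);H\le n]-E[h(X_n);H>n]\bigr|\le\varepsilon.$$
We have $w_0=1$, and the Markov property gives $w_{n+1}=w_n-\theta F_n$. Hence
$$w_{n+1}-(1-\theta)^{n+1}=(1-\theta)\bigl(w_n-(1-\theta)^n\bigr)+\theta\,(w_n-F_n).$$
By induction, $|w_n-(1-\theta)^n|\le\varepsilon$ for all $n$. The triangle inequality finishes the proof. ∎

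To construct $h$ we use the stochastic matrices
$$p_t=e^{t(Q-I)}=\sum_{n\ge0}e^{-t}\frac{t^n}{n!}\,Q^n .$$

**Lemma 3.** *For all $N$, all $t>0$ and all $x,y\in\mathbb T$, we have $|p_t(x,y)-N^{-d}|\le\min(1,Ct^{-d/2})$.*

*Proof.* The bound $1$ is clear. For $k\in\mathbb Z^d\cap(-N/2,N/2]^d$, the character $x\mapsto e^{2\pi i k\cdot x/N}$ is an eigenfunction of $I-Q$ with eigenvalue
$$\frac2d\sum_{j=1}^d\sin^2\frac{\pi k_j}N\ \ge\ \frac{8|k|^2}{dN^2}.$$
In the Fourier expansion of $p_t(x,y)$, the term $k=0$ equals $N^{-d}$. For $k\ne0$, we have $|\xi|\le2|k|$ on the unit cube centred at $k$. Therefore
$$|p_t(x,y)-N^{-d}|\le N^{-d}\sum_{k\ne0}e^{-8t|k|^2/(dN^2)}\le N^{-d}\int_{\mathbb R^d}e^{-2t|\xi|^2/(dN^2)}\,d\xi=Ct^{-d/2}.\qquad∎$$

### Proof of the theorem

Fix finite sets $K_1,\dots,K_M\subset\mathbb Z^d$, not all empty, and put
$$B=\bigcup_{i}(x_i+K_i),\qquad\kappa=\sum_i\operatorname{cap}(K_i).$$
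It suffices to show that
$$P\bigl[H_B>\lfloor uN^d\rfloor\bigr]\longrightarrow e^{-u\kappa}.\tag{1}$$
Indeed, the event in (1) says that $\omega_{x_i,uN^d}=1$ on $K_i$ for every $i$. By inclusion–exclusion, (1) gives the required limit for every cylinder event, and hence convergence in distribution.

For large $N$, the points $x_i+z$ with $1\le i\le M$ and $z\in K_i$ are distinct. Define $f(x_i+z)=e_{K_i}(z)$ at these points and $f=0$ outside $B$. Set
$$\theta=\nu(f)=\kappa N^{-d}\in[0,1],\qquad h=\int_0^\infty(p_tf-\theta)\,dt.$$
By Lemma 3,
$$|p_tf-\theta|\le\kappa\min(1,Ct^{-d/2}).\tag{2}$$
This bound does not depend on $N$, and it is integrable in $t$ because $d\ge3$. We check three properties of $h$.

**(a) $\nu(h)=0$, and $Qh-h=\theta$ outside $B$.** The first claim holds because $\nu(p_tf)=\theta$. The second follows from
$$(Q-I)h=\int_0^\infty\frac{d}{dt}\,p_tf\,dt=\theta-f.$$

**(b) $\nu(|h|)\to0$.** Since $p_tf\ge0$, we have $\nu(|p_tf-\theta|)\le2\theta\to0$ for each $t$. Integrate over $t$, using (2) and dominated convergence.

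**(c) $h(x_i+z)\to1$ for each $i$ and each $z\in K_i$.** Let
$$q_t(z,z')=\sum_{n\ge0} e^{-t}\frac{t^n}{n!}P_z[S_n=z']$$
be the analogue of $p_t$ on $\mathbb Z^d$. Termwise integration gives $\int_0^\infty q_t\,dt=g$.

Fix $t$ and $z'\in K_j$. Then $p_t(x_i+z,x_j+z')$ is the mass that the fixed probability measure $q_t(0,\cdot)$ gives to the residue class of $x_j-x_i+z'-z$ modulo $N$. As $N\to\infty$, this class eventually avoids any given finite set, except for the single point $z'-z$ when $i=j$. Thus
$$p_t(x_i+z,x_j+z')\longrightarrow\mathbf 1_{\{i=j\}}\,q_t(z,z').$$
By (2) and dominated convergence,
$$h(x_i+z)\longrightarrow\sum_{z'\in K_i}g(z,z')\,e_{K_i}(z')=1.\tag{3}$$
To see the last equality, note that $P_z[S_n=z']\,e_{K_i}(z')$ is the probability that the last visit to $K_i$ occurs at time $n$ and site $z'$. Such a last visit exists almost surely, because $z\in K_i$ and the walk is transient.

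By (a), (b) and (c), Lemma 2 applies with $\varepsilon\to0$. Therefore
$$\sup_{n\ge0}\bigl|P[H_B>n]-(1-\kappa N^{-d})^n\bigr|\longrightarrow0.\tag{4}$$
Taking $n=\lfloor uN^d\rfloor$ gives (1), and Theorem 1 is proved. ∎

## 3. Two complements

### An error bound

In this subsection only, we use two standard estimates. The first is the Gaussian bound [10]
$$P_0[S_n=v]\le Cn^{-d/2}e^{-c|v|^2/n}\qquad(n\ge1,\ v\in\mathbb Z^d).$$
The second, needed only for optimality, is $g(0,v)\ge c|v|^{2-d}$ for $v\neq0$ [12, Theorem 1.5.4].

**Proposition 4.** *Let $N,M\ge1$ and $1\le\ell\le N$. Suppose that $|x_i-x_j|\ge\ell$ for $i\ne j$, and that $K_i\subset\{z:|z|\le\ell/4\}$ for all $i$. With $B$ and $\kappa$ as above,*
$$\sup_{n\ge0}\bigl|P[H_B>n]-(1-\kappa N^{-d})^n\bigr|\le C\kappa\,\ell^{2-d}.$$
*The exponent of $\ell$ cannot be improved.*

*Proof.* We may assume $B\neq\emptyset$. The points $x_i+z$ are distinct, so we can use the same function $h$, and (a) holds. By Lemma 2, it suffices to show that $\varepsilon\le C\kappa\ell^{2-d}$.

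Split each time integral at $\ell^2$. By (2) and the bound in (b),
$$\nu(|h|)\le2\theta\ell^2+C\kappa\ell^{2-d}\le C\kappa\ell^{2-d}.$$

Next, the Gaussian bound and the inequality $e^{-cs}\le Cs^{-(d+2)/2}$ give $P_0[S_n=v]\le Cn|v|^{-d-2}$ for $v\ne0$. Hence $q_t(0,v)\le Ct|v|^{-d-2}$. For $z\in K_i$ and $z'\in K_j$, the difference
$$p_t(x_i+z,x_j+z')-\mathbf 1_{\{i=j\}}q_t(z,z')$$
is a sum of $q_t(0,v)$ over an $\ell$-separated set of points $v$ with $|v|\ge\ell/2$. For each $m\ge1$, at most $Cm^d$ of these points satisfy $m\ell/2\le|v|<(m+1)\ell/2$. Summing over $m$ shows that the difference lies in $[0,Ct\ell^{-d-2}]$.

We use this estimate for $t\le\ell^2$. For $t>\ell^2$ we use (2) and the bound $q_t\le Ct^{-d/2}$, obtained by letting $N\to\infty$ in Lemma 3. Together with the equality in (3), these give
$$|h(x_i+z)-1|\le\int_0^{\ell^2}\bigl(C\kappa t\ell^{-d-2}+\theta\bigr)\,dt+C\kappa\int_{\ell^2}^\infty t^{-d/2}\,dt\le C\kappa\ell^{2-d}.$$
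This proves the bound.

For optimality, fix $v\in\mathbb Z^d$ with $|v|=\ell$. Take $M=2$, $K_1=K_2=\{0\}$, $x_2=x_1+v$ and $n=N^d$, and let $N\to\infty$. The equality in (3) gives
$$\operatorname{cap}(\{0\})=\frac1{g(0,0)},\qquad\operatorname{cap}(\{0,v\})=\frac2{g(0,0)+g(0,v)}.$$
By (1), applied to the single set $\{0,v\}$, the error tends to
$$e^{-2/(g(0,0)+g(0,v))}-e^{-2/g(0,0)}\ \ge\ c\,g(0,v)\ \ge\ c\,\ell^{2-d}.\qquad∎$$

### General step distributions

**Proposition 5.** *Let $\mu$ be a probability measure on $\mathbb Z^d$, $d\ge3$, whose support generates $\mathbb Z^d$ as a group. Give both $X$ and $S$ the step distribution $\mu$, and define $e_K$ and $\operatorname{cap}(K)$ from $S$ as before. Then (4) holds for fixed $K_1,\dots,K_M$ and points $x_i$ as in Theorem 1. No symmetry or moment assumption is needed.*

*Proof.* The law $\nu$ is still stationary, and the characters are still eigenfunctions of $I-Q$. The eigenvalue at $k$ has real part $\psi(2\pi k/N)$, where
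$$\psi(\xi)=\sum_v\mu(v)\bigl(1-\cos(\xi\cdot v)\bigr).$$
We have the classical bound $\psi(\xi)\ge c_\mu|\xi|^2$ on $[-\pi,\pi]^d$ (cf. [15, §7]). To see it, restrict the sum to a finite subset of the support that generates $\mathbb Z^d$. The restricted sum is smooth, vanishes in $[-\pi,\pi]^d$ only at $0$, and has a positive definite Hessian there.

Lemma 3 therefore holds with $C$ depending on $\mu$. Letting $N\to\infty$ in it gives $q_t\le C_\mu t^{-d/2}$, so $S$ is transient. The rest of Section 2 applies word for word. ∎

## References

1. D. Aldous and M. Brown, Inequalities for rare events in time-reversible Markov chains I, in *Stochastic Inequalities*, IMS Lecture Notes Monogr. Ser. 22, 1992.
2. D. Aldous and J. Fill, *Reversible Markov Chains and Random Walks on Graphs*, unfinished monograph.
3. D. Belius, Gumbel fluctuations for cover times in the discrete torus, *Probab. Theory Related Fields* 157 (2013), 635–689.
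4. N. Berestycki, J. Hermon and L. Teyssier, Stationary hitting times on vertex-transitive graphs, arXiv:2601.03864.
5. M. Brummelhuis and H. Hilhorst, Covering of a finite lattice by a random walk, *Physica A* 176 (1991), 387–408.
6. J. Černý and A. Teixeira, *From Random Walk Trajectories to Random Interlacements*, Ensaios Matemáticos 23, 2012.
7. J. Černý and A. Teixeira, Random walks on torus and random interlacements: macroscopic coupling and phase transition, *Ann. Appl. Probab.* 26 (2016), 2883–2914.
8. P. Dey and D. Kim, Fluctuation results for size of the vacant set for random walks on discrete torus, arXiv:2108.06450.
9. A. Drewitz, B. Ráth and A. Sapozhnikov, *An Introduction to Random Interlacements*, Springer, 2014.
10. W. Hebisch and L. Saloff-Coste, Gaussian estimates for Markov chains and random walks on groups, *Ann. Probab.* 21 (1993), 673–709.
11. C. Landim, Metastable Markov chains, arXiv:1807.04144.
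12. G. Lawler, *Intersections of Random Walks*, Birkhäuser, 1991.
13. A. Prévost, P.-F. Rodriguez and P. Sousi, Phase transition for the late points of random walk, arXiv:2309.03192.
14. I. Seo, Analysis of metastable behavior via solutions of Poisson equations, arXiv:1905.00743.
15. F. Spitzer, *Principles of Random Walk*, 2nd ed., Springer, 1976.
16. A.-S. Sznitman, Vacant set of random interlacements and percolation, *Ann. of Math.* 171 (2010), 2039–2087.
17. A. Teixeira and D. Windisch, On the fragmentation of a torus by random walk, *Comm. Pure Appl. Math.* 64 (2011), 1599–1646.
18. D. Windisch, Random walk on a discrete torus and random interlacements, *Electron. Commun. Probab.* 13 (2008), 140–150.
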